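\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
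\newcommand{\one}{\mathbf{1}}

\title{Functional central limit theorems for non-local branching Markov processes under an integrated second moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dean and Horton proved functional central limit theorems for supercritical non-local branching Markov processes with a bounded branching rate and uniformly bounded fourth offspring moments. We prove these theorems under a second moment condition that is only required to hold on average over the state space, and we allow unbounded branching rates and test functions. When the leading eigenvalue is simple and the spectral gap exceeds half of it, the condition is also necessary for the central limit theorem for bounded functions. We weaken the H\"older-type assumptions on the test function to a logarithmic modulus of continuity with the optimal exponent $1/2$, and give a second criterion that covers indicator functions. In the critical regime we allow Jordan blocks at the leading eigenvalue, and we show that the small and critical fluctuations converge jointly to conditionally independent limits.
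\end{abstract}

\section{Introduction}\label{sec:intro}

A supercritical branching process fluctuates around its law of large numbers in one of three ways, called small, critical and large. Which one occurs depends on where the spectrum of the mean semigroup lies relative to half the growth rate. For finitely many types this goes back to \cite{KS,Ath}, and functional versions are due to Janson \cite{Jan}. General type spaces are treated in \cite[Section VIII.3]{AH}, spatial processes with local branching in \cite{AM,RSZ1}, and Crump--Mode--Jagers processes in \cite{IKM,KKM}.

For non-local branching, the closest work to ours is that of Dean and Horton \cite{DH}, who treat all three regimes and identify the limit processes that appear below. Cloez and Zalduendo \cite{CZ} prove central limit theorems at a single time in weighted spaces, with a rate in the small regime. Both papers assume fourth moments, as do the laws of the iterated logarithm in \cite{HY}. For superprocesses with uniformly bounded second moments, functional theorems are known under local branching \cite{RSZ2}. Under non-local branching they are known for the principal martingale \cite{Y1} and for occupation times \cite{Y2}, where the critical case again uses fourth moments.

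This article strengthens the theorems of \cite{DH} as follows.
\begin{itemize}
\item Uniform bounds on the branching rate and on the fourth offspring moment are replaced by an integrated second moment condition. We prove a converse when the leading eigenvalue is simple.
\item Of the three H\"older-type conditions on the test function in \cite{DH}, we drop two and weaken the third to a logarithmic modulus, whose exponent is optimal. A separate criterion, which uses $2+\varepsilon$ moments, covers the number of particles in a set and the total population under killing at a boundary.
\item Functional convergence in the critical regime holds whatever the Jordan structure of the leading eigenvalue. In \cite{DH} its nilpotent part has to vanish.
\item The small and critical limits hold jointly and are conditionally independent. This was predicted, without proof, in \cite[Remark 2.11]{DH}.
\end{itemize}

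We use the model of \cite{DH}. Particles move independently in a Polish space $E$ as copies of a c\`adl\`ag Markov process $(\xi,\mathbf P_y)$. They may be absorbed at a cemetery point, where all functions vanish. A particle at $y$ branches at rate $\gamma(y)$ and is replaced by $N$ particles at $x_1,\dots,x_N$. Expectation over these offspring is denoted by $\cE_y$. We assume that only finitely many branching events occur in finite time. Let $X_t$ be the point measure of the particles in $E$ at time $t$, and $\PP_\mu$ its law when $X_0=\mu$. With $\mu[f]=\int f\,\dd\mu$, the mean semigroup is
\[
\psi_tf(y)=\E_{\delta_y}[X_t[f]].
\]
We fix an initial position $x$ and write $\PP=\PP_{\delta_x}$. The parameter $n$ is always an integer. Here is a special case of our results.

\begin{theorem*}[Small Regime (simplified)]
Suppose that $\gamma$ and $\cE_\cdot[N]$ are bounded and that $\xi$ is never absorbed. Let $\lambda_1>0$ be an eigenvalue of $\psi$ with a bounded eigenfunction $\varphi_1>0$ and a finite positive eigenmeasure $\tilde\varphi_1$, where $\tilde\varphi_1[\varphi_1]=1$. Suppose that for some $\theta<\lambda_1/2$ and all bounded $f$,
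\[
\|\psi_tf-\e^{\lambda_1t}\tilde\varphi_1[f]\varphi_1\|_\infty\le C\e^{\theta t}\|f\|_\infty .
\]
Put $W_\infty=\lim_n\e^{-\lambda_1n}X_n[\varphi_1]$ and $Z^f_t=\e^{-\lambda_1t/2}(X_t[f]-\e^{\lambda_1t}\tilde\varphi_1[f]W_\infty)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\int_E\gamma(y)\cE_y[N^2]\,\tilde\varphi_1(\dd y)<\infty$;
\item[(b)] $\PP(W_\infty>0)>0$, and $(Z_n^f)_{n\ge1}$ is tight for every bounded $f$.
\end{enumerate}
Suppose that they hold, that $f$ is bounded, that $t\mapsto X_t[f]$ is c\`adl\`ag, and that
\[
\sup_y|\mathbf E_y[f(\xi_t)]-f(y)|=O\big((\log(1/t))^{-\beta}\big)\quad\text{as }t\to0,\text{ for some }\beta>1/2 .
\]
Then $(Z^f_{n+t})_{t\ge0}$ converges in law in $\mathbb D[0,\infty)$ to $W_\infty^{1/2}$ times an independent continuous stationary Gaussian process. This conclusion can fail for $\beta=1/2$.
\end{theorem*}

Two observations drive the proofs. First, outside an exceptional set, the mean measure at time $k$ is dominated by a multiple of one fixed measure. The exceptional set carries $O(\e^{\theta k})$ particles on average. That is fewer than the size of the fluctuations, so first moments suffice to control their descendants.

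Second, given the past, the noise created in one unit of time is an empirical process of independent subtrees, indexed by the time of observation. We bound it by Ossiander's bracketing method \cite{Oss}, which needs only two moments. This replaces the moment criterion for tightness used in \cite{DH}. The expansion into martingale differences and the truncation of large families are classical devices, see \cite{AK,Asm,IKM}.

Section \ref{sec:results} states the general results. Section \ref{sec:discussion} discusses the assumptions and gives examples, and Section \ref{sec:proofs} contains the proofs. The appendices collect the tools we quote and prove our criteria for checking the assumptions.

\section{Main results}\label{sec:results}

Fix a measurable weight $h:E\to(0,\infty)$. Let $B_h$ be the space of complex measurable functions $g$ with $\|g\|:=\sup|g|/h<\infty$. The setting of \cite{DH} is $h=1$.

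\subsubsection*{Spectral assumption}

\begin{enumerate}
\item[(H1)] Each $\psi_t$ is bounded on $B_h$. There are $\lambda_1>0$, distinct $\lambda_2,\dots,\lambda_m\in\mathbb C$ with $\lambda_1/2\le\re\lambda_i<\lambda_1$, and non-zero bounded projections $\Phi_1,\dots,\Phi_m$ with finite-dimensional ranges $A_1,\dots,A_m$. The projections commute with $\psi$, and $\Phi_i\Phi_j=0$ for $i\ne j$. On $A_i$ we have $\psi_t=\e^{(\lambda_i+\cN)t}$ with $\cN$ nilpotent. Finally, $\Phi_S:=I-\sum_i\Phi_i$ satisfies
\[
\|\psi_t\Phi_S\|\le C\e^{\theta t},\quad t\ge0,\qquad\text{for some }0<\theta<\min_i\re\lambda_i .
\]
\end{enumerate}
For the central limit theorems we also assume
\begin{enumerate}
\item[(Gap)] $\theta<\lambda_1/2$.
\end{enumerate}

Call $\lambda_i$ \emph{large} if $\re\lambda_i>\lambda_1/2$, and \emph{critical} otherwise. Let $\Phi_L$ and $\Phi_C$ be the sums of the corresponding projections, with ranges $A_L$ and $A_C$. On these spaces $\psi_t$ is defined for all real $t$. The exponential polynomial $\sum_i\e^{(\lambda_i+\cN)t}\Phi_i$ is determined by the asymptotics of $\psi_t$, so $\Phi_L$, $\Phi_C$ and $\Phi_S$ commute with complex conjugation. Let $p$ be the least integer with $\cN^p\Phi_1=0$, and put
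\[
a_t=\e^{\lambda_1t/2}(1+t)^{(p-1)/2},\qquad\text{so that}\qquad\|\psi_t\|\le Ca_t^2 .
\]

\subsubsection*{Moment assumptions}

\begin{definition}
A positive measure $\pi$ on $E$ is a \emph{reference measure} if $\pi[h]<\infty$ and, for some constants $c$ and $C$,
\[
\pi\psi_t\le C\e^{ct}\pi\quad(t\ge0),\qquad\|\Phi_ig\|\le C\pi[|g|]\quad(g\in B_h,\ 1\le i\le m).
\]
\end{definition}

Reference measures always exist (Proposition \ref{prop:check}), and we fix one. If $m=1$ and $\lambda_1$ is simple, the eigenmeasure $\tilde\varphi_1$ is one. For a measure $\mu$ write $\E^\mu=\int\mu(\dd y)\E_{\delta_y}$. Note that this refers to a single initial particle.

\begin{enumerate}
\item[(M)] $\sup_{s\le1}\E^\pi[X_s[h]^2]<\infty$.
\item[(M*)] (M) holds, and $\Theta=\sup_{s\in\mathbb Q\cap[0,1]}X_s[h]$ satisfies $\E^\pi[\Theta^2]<\infty$ and $\PP_\mu(\Theta>r)\le C\mu[h]/r$ for all $r>0$ and all finite point measures $\mu$.
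\end{enumerate}
Often (M*) follows from (M), see Proposition \ref{prop:check}.

\subsubsection*{Regularity assumptions}

We call $f\in B_h$ \emph{regular} if it satisfies at least one of the following.
\begin{enumerate}
\item[(R1)] The path $t\mapsto X_t[f]$ is a.s.\ right-continuous, and $\omega_f(\delta):=\sup_{t\le\delta}\|\psi_tf-f\|$ satisfies
\[
\int_0^{1/2}\frac{\omega_f(\delta)}{\delta\sqrt{\log(1/\delta)}}\,\dd\delta<\infty .
\]
\item[(R2)] We have $h=1$, the rate $\gamma$ is bounded, $\sup_y\cE_y[N^b]<\infty$ for some real $b>2$, and for some $\alpha\in(0,1]$,
\[
\int_E\mathbf E_y\Big[\sup_{s\le\delta}|f(\xi_s)-f(y)|\Big]\pi(\dd y)\le C\delta^\alpha,\qquad\delta\le1 .
\]
\end{enumerate}

\subsubsection*{Results}

Assumption (H1) is in force from now on.

\begin{theorem}[Large Regime]\label{thm:large}
Assume (M). For $\varphi\in A_L$, the martingale $X_n[\psi_{-n}\varphi]$ converges a.s.\ and in $L^1$ to a limit $W[\varphi]$. Put
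\[
\widehat X_t[f]=X_t[f]-W[\psi_t\Phi_Lf],
\]
and let $\rho>\max(\theta,\lambda_1/2)$. Then $\E|\widehat X_t[f]|\le C\|f\|\e^{\rho t}$ for all $f\in B_h$. If (M*) holds and $f$ is regular, then $\e^{-\rho t}\widehat X_t[f]\to0$ a.s.\ as $t\to\infty$ through the reals.
\end{theorem}

In particular, $a_t^{-2}X_t[f]$ converges in $L^1$ to
\[
\cM[f]:=\frac{W[\cN^{p-1}\Phi_1f]}{(p-1)!} .
\]
We shall see that $\cM$ is a random positive measure.

Let $(\cF_t)$ be the filtration of the particle system, genealogy included. All convergence in law below is \emph{stable}, that is, it holds jointly with every $\cF_\infty$-measurable variable. We say that $Z_n\to Z$ \emph{functionally} if the finite-dimensional distributions converge stably and, for all $T,\varepsilon>0$,
\begin{equation}\label{eq:modulus}
\lim_{\delta\to0}\limsup_{n\to\infty}\PP\Big(\sup_{s,t\le T,\ |s-t|\le\delta}|Z_n(s)-Z_n(t)|>\varepsilon\Big)=0 .
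\end{equation}
In that case $Z$ has a continuous version, and $Z_n\to Z$ in $\mathbb D[0,\infty)$ whenever the $Z_n$ are c\`adl\`ag.

To describe the covariances, define
\[
V[f,g](y)=\gamma(y)\cE_y\Big[\sum_{i\ne j}f(x_i)g(x_j)\Big],\qquad
\Psi_u=\begin{cases}\psi_u\Phi_S,&u\ge0,\\-\psi_u\Phi_L,&u<0.\end{cases}
\]

\begin{theorem}[Small Regime]\label{thm:small}
Assume (Gap) and (M), and let $f\in B_h$ satisfy $\Phi_Cf=0$. Then
\[
n^{-(p-1)/2}\e^{-\lambda_1(n+t)/2}\widehat X_{n+t}[f]\longrightarrow Z_S^f(t),\qquad t\ge0,
\]
in finite-dimensional distributions, jointly for finitely many such $f$. If (M*) holds and $f$ is regular, the convergence is functional. Given $\cF_\infty$, the limits are jointly centred Gaussian, with $\overline{Z_S^f}=Z_S^{\bar f}$ and, for $\tau\ge0$,
\begin{multline}\label{eq:covS}
\E[Z_S^f(r)Z_S^g(r+\tau)\mid\cF_\infty]=\e^{-\lambda_1\tau/2}\cM[f\,\psi_\tau\Phi_Sg]-\e^{\lambda_1\tau/2}\cM[g\,\psi_{-\tau}\Phi_Lf]\\
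+\e^{-\lambda_1\tau/2}\int_{\mathbb R}\e^{-\lambda_1u}\cM\big[V[\Psi_uf,\Psi_{u+\tau}g]\big]\dd u .
\end{multline}
\end{theorem}

For $f\in B_h$, let $q_f\ge1$ be the least integer with $\cN^{q_f}\Phi_Cf=0$. For critical $\lambda_i$, put
\[
U_n^{i,f}(t)=n^{1-q_f-p/2}\e^{-\lambda_int}X_{\lfloor nt\rfloor}[\psi_{nt-\lfloor nt\rfloor}\Phi_if].
\]

\begin{theorem}[Critical Regime]\label{thm:crit}
Assume (Gap) and (M), and let $f\in B_h$.
\begin{enumerate}
\item[(i)] $U_n^{i,f}\to Z_C^{i,f}$ functionally, jointly for finitely many pairs $(i,f)$ and jointly with the convergence in Theorem \ref{thm:small}. Given $\cF_\infty$, the limits are jointly centred Gaussian and independent of the processes $Z_S^g$. Conjugating $Z_C^{i,f}$ amounts to conjugating $\lambda_i$ and $f$. For $r\le t$,
\begin{multline}\label{eq:covC}
\E[Z_C^{i,f}(r)Z_C^{j,g}(t)\mid\cF_\infty]=\one_{\{\lambda_j=\bar\lambda_i\}}\,\cM\big[V[\cN^{q_f-1}\Phi_if,\cN^{q_g-1}\Phi_jg]\big]\\
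\times\int_0^r\frac{u^{p-1}(r-u)^{q_f-1}(t-u)^{q_g-1}}{(q_f-1)!\,(q_g-1)!}\,\dd u .
\end{multline}
\item[(ii)] For every $t\ge0$,
\[
n^{1-q_f-p/2}\e^{-\lambda_1nt/2}\widehat X_{nt}[f]-\sum_{\lambda_i\text{ critical}}\e^{(\lambda_i-\lambda_1/2)nt}U_n^{i,f}(t)\longrightarrow0
\]
in probability. If (M*) holds and $f$ is regular, this holds uniformly on compact time intervals.
\end{enumerate}
In particular, if (M*) holds, $f$ is regular and $\Phi_Cf=\Phi_if$ for one critical $\lambda_i$, then for every $p\ge1$,
\[
n^{1-q_f-p/2}\e^{-\lambda_int}\widehat X_{nt}[f]\longrightarrow Z_C^{i,f}(t)\quad\text{functionally.}
\]
\end{theorem}

\begin{theorem}[Necessity of (M)]\label{thm:nec}
Suppose that $\Phi_1g=\tilde\varphi_1[g]\varphi_1$ for a positive measure $\tilde\varphi_1$ with $\tilde\varphi_1[h^2]<\infty$. Suppose that some $f\in B_h$ satisfies $f\ge h$ and $\Phi_Cf=0$. Assume that
\begin{enumerate}
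\item[(a)] $\e^{-\lambda_1n}X_n[g]\to w\tilde\varphi_1[g]$ in probability for all $g\in B_h$, where $\PP(w>0)>0$;
\item[(b)] for some random linear functional $W$ on $A_L$, the sequence $\e^{-\lambda_1n/2}(X_n[g]-W[\psi_n\Phi_Lg])$ is tight whenever $\Phi_Cg=0$.
\end{enumerate}
Then (M) holds with $\tilde\varphi_1$ in place of $\pi$.
\end{theorem}

One can take $f=h$ when there is no critical eigenvalue. If $\tilde\varphi_1$ is a reference measure and $\varphi_1(x)>0$, then (a) and (b) are together equivalent to (M), by Theorems \ref{thm:large} and \ref{thm:small}.

\begin{remark}
We do not claim that (M) is necessary outside the setting of Theorem \ref{thm:nec}, nor that regularity is necessary for a given $f$. We obtain no rates of convergence in law.
\end{remark}

\section{Discussion}\label{sec:discussion}

\subsubsection*{Checking the assumptions}

The following is proved in Appendix \ref{app:check}.

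\begin{proposition}\label{prop:check}~
\begin{enumerate}
\item[(i)] A reference measure exists.
\item[(ii)] If $\pi[h^2+V[h,h]]<\infty$, then (M) holds.
\item[(iii)] If (M) holds and $\psi_sh\ge ch$ for some $c>0$ and all $s\le1$, then (M*) holds.
\item[(iv)] Let $h=1$ and let $\gamma\,\cE_\cdot[N+1]$ be bounded. Then $X$ and $\xi$ can be coupled so that
\begin{equation}\label{eq:couple}
\sup_y\E_{\delta_y}\Big[\sup_{s\le\delta}|X_s[f]-f(\xi_s)|\Big]\le C\|f\|\delta,\qquad\delta\le1 .
\end{equation}
If also $\pi[\gamma\,\cE_\cdot[N^2]]<\infty$, then (M*) holds. If $\gamma\,\cE_\cdot[N^b]$ is bounded for some $b\ge1$, then so is $\E_{\delta_\cdot}[\Theta^b]$.
\end{enumerate}
\end{proposition}

\subsubsection*{Comparison with earlier assumptions}

In the setting of \cite{DH}, their spectral assumption implies (H1). Indeed, their remainder has norm $o(\e^{t\re\lambda_m})$. This norm is submultiplicative in $t$, so it has a strictly smaller exponential rate. It remains to absorb into $\Phi_S$ the eigenvalues with real part below $\lambda_1/2$. Condition (Gap) holds as soon as their list contains a critical or a small eigenvalue.

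By Proposition \ref{prop:check}(iv), a bounded rate and bounded second offspring moments give (M*). The first condition defining their class $C_\psi(E)$ is $\sup_y|\mathbf E_y[f(\xi_t)]-f(y)|\le Ct^{1/k_f}$. By \eqref{eq:couple}, this alone gives the integral condition in (R1). Right-continuity is implicit in their use of $\mathbb D[0,\infty)$. Thus our results contain the small and critical regime theorems \cite[Theorems 2.6, 2.7, 2.9, 2.10]{DH}. They also contain the almost sure part of \cite[Theorem 2.2]{DH}, with a smaller error exponent.

The hypotheses of \cite{CZ} for the small regime imply (H1), (Gap) and (M), with $h$ their weight and $\pi$ their eigenmeasure. Their critical theorem does not require a finite-dimensional critical spectrum, and is not covered here.

\subsubsection*{Examples}

\begin{example}[Unbounded rates and variances]
Let $E=(0,1)$ and $h=1$, with no motion. At rate $1$, a particle at $y$ is replaced by a number of offspring with mean $2$ and second moment $v(y)$, placed independently and uniformly. At a further finite rate $\beta(y)$, it is replaced by $0$ or $2$ offspring at $y$, with equal probabilities. Then
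\[
\psi_tg=\e^t\Leb[g]+\e^{-t}(g-\Leb[g]).
\]
Hence (H1) and (Gap) hold, $\pi=\Leb$ is a reference measure, and every bounded $f$ satisfies (R1). Moreover $V[1,1]=v-2+\beta$. By \eqref{eq:m2} below, (M) is equivalent to $\int_0^1(v+\beta)\,\dd y<\infty$, and by Proposition \ref{prop:check}(iii) so is (M*). This condition therefore gives functional convergence for all bounded $f$, and it is necessary in the sense of Theorem \ref{thm:nec}.
\end{example}

\begin{example}[Counting particles]
Consider supercritical branching Brownian motion killed on leaving a bounded domain $D\subset\mathbb R^d$. Take a constant branching rate and a fixed local offspring law with $2+\varepsilon$ moments. The Dirichlet heat kernel and its eigenfunctions are bounded. Hence (H1) and (Gap) hold with $h=1$, and $\Leb$ is a reference measure.

Let $A\subseteq D$ have Lipschitz boundary and take $f=\one_A$. The integrand in (R2) is at most
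\[
\one_{\{\mathrm{dist}(y,\partial A)\le\delta^{1/3}\}}+C\delta^{1/3},
\]
so $f$ is regular. For Lipschitz $D$ this includes the total population $X_t[\one_D]$. In contrast, $\one_D\notin C_\psi(E)$, because $\sup_y\mathbf P_y(\xi_t\notin D)=1$ for every $t>0$.
\end{example}

\begin{example}[The exponent $1/2$ is optimal]\label{ex:sharp}
Let $E=\mathbb R/\mathbb Z$, $h=1$ and $\xi_t=y+t$. At rate $1$, a particle is replaced by two independent uniform offspring. Then
\[
\psi_tg=\e^t\Leb[g]+\e^{-t}(g(\cdot+t)-\Leb[g]).
\]
Assumptions (H1), (Gap) and (M*) hold, and $W[1]$ is exponentially distributed.

We use a standard construction from the theory of random Fourier series. Let $N_l=2^{2^l}$. With the Rudin--Shapiro signs \cite{Rud}, the polynomials
\[
P_l(y)=N_l^{-1/2}\sum_{k=N_l}^{2N_l-1}\pm\cos(2\pi ky)
\]
are uniformly bounded. Put $f=\sum_{l\ge1}2^{-l/2}P_l$. Then
\[
\omega_f(\delta)\le C\delta+C\sum_l2^{-l/2}\min(1,N_l^{3/2}\delta)\le C(\log(1/\delta))^{-1/2}.
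\]
By \eqref{eq:covS}, $Z_S^f=W[1]^{1/2}\zeta$, where $\zeta$ is stationary Gaussian with covariance $\e^{-3\tau/2}\int f(y)f(y+\tau)\dd y$.

The $P_l$ have disjoint frequencies, and $P_l$ is orthogonal to $P_l(\cdot+j/N_l)$ for $0<j<N_l$. Hence the variables $\zeta(j/N_l)$, $0\le j\le N_l^{1/2}$, are at mutual $L^2$-distance at least $2^{-l/2}$. Sudakov's inequality \cite[Theorem 3.18]{LT} gives
\[
\E\max_{j\le N_l^{1/2}}\big(\zeta(j/N_l)-\zeta(0)\big)\ge c\,2^{-l/2}\sqrt{\log N_l}\ge c'>0 .
\]
If $\zeta$ had a c\`adl\`ag version, then $\sup_{t\le1}|\zeta(t)|$ would be finite, hence integrable since $\zeta$ is Gaussian. The left side would then tend to $0$ by dominated convergence. So convergence in $\mathbb D[0,\infty)$ fails, although $f$ is continuous and branching is binary.
\end{example}

\section{Proofs of the main results}\label{sec:proofs}

We assume (M) until Section \ref{sec:nec}. The positive constants $c$, $C$ and $\kappa$ may change from line to line. It suffices to treat small $\rho$, so we fix
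\[
\max(\theta,\lambda_1/2)<\rho<\theta'<\min\{\re\lambda_i:\lambda_i\text{ large}\}.
\]
Put $c_j=\e^{\theta j}$ for $j\ge0$ and $c_j=\e^{\theta'j}$ for $j<0$. Then
\begin{equation}\label{eq:weights}
c_{n-k}\e^{\rho k}\le\e^{-\kappa|n-k|}\e^{\rho n},\qquad\text{and under (Gap)}\qquad c_{n-k}a_k\le C\e^{-\kappa|n-k|}a_n .
\end{equation}
For complex variables, $\Cov$ is bilinear and $\Var(F)=\E|F-\E F|^2$. A subscript $y$ refers to $\PP_{\delta_y}$.

\subsection{Preliminaries}

\begin{lemma}\label{lem:exc}
There are Borel sets $E_k\subseteq E$ such that, writing $X_k^\circ$ for the restriction of $X_k$ to $E\setminus E_k$,
\[
\E X_k[h\one_{E_k}]\le C\e^{\theta k},\qquad\E X_k^\circ[g]\le Ca_k^2\pi[g]\quad\text{for all measurable }g\ge0 .
\]
\end{lemma}

\begin{proof}
Let $\mu_k$ be the mean measure of $X_k$. By (H1) and the definition of $\pi$, every Borel set $A$ satisfies
\[
\mu_k[h\one_A]\le C_0a_k^2\pi[h\one_A]+C_0\e^{\theta k}.
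\]
Let $E_k$ be the positive set in a Hahn decomposition of the finite signed measure $h\,(\mu_k-2C_0a_k^2\pi)$. Off $E_k$ we have $\mu_k\le2C_0a_k^2\pi$. For $A=E_k$, the first term on the right is at most half the left side, which gives the other bound.
\end{proof}

For a particle $u$ alive at time $k$, let $x_u$ be its position and $(X_s^u)_{s\le1}$ the process of its descendants at the times $k+s$. For a functional $F$ of such a process, put
\[
D_k[F]=\sum_u\big(F(X^u)-\E_{\delta_{x_u}}F\big).
\]
Given $\cF_k$, the summands are independent and centred.

A \emph{linear statistic} is a finite sum $F=\sum_lX_{s_l}[g_l]$ with $s_l\in[0,1]$ and $g_l\in B_h$. Its \emph{size} is $|F|_*=\sum_l\|g_l\|$. Estimating the particles outside $E_k$ in $L^2$ and those in $E_k$ in $L^1$, we get from Lemma \ref{lem:exc} and (M) that
\begin{equation}\label{eq:L1}
\E|D_k[F]|\le C|F|_*(a_k+\e^{\theta k}).
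\end{equation}

\paragraph*{The expansion.}
By telescoping,
\begin{equation}\label{eq:tele}
X_n[g]=\psi_ng(x)+\sum_{k<n}D_k\big[X_1[\psi_{n-k-1}g]\big].
\end{equation}
Take $g=\psi_{-n}\varphi$ with $\varphi\in A_L$. Since $\|\psi_{-k}\Phi_L\|\le C\e^{-\theta'k}$, the bound \eqref{eq:L1} shows that $X_n[\psi_{-n}\varphi]$ converges a.s.\ and in $L^1$ to
\begin{equation}\label{eq:W}
W[\varphi]=\varphi(x)+\sum_{k\ge0}D_k\big[X_1[\psi_{-k-1}\varphi]\big].
\end{equation}
As $A_L$ is finite-dimensional, the norm $\|W\|$ is integrable.

For $f\in B_h$ and $s\in[0,1]$, define
\[
Y_n(s)=\widehat X_{n+s}[f]-X_n[\psi_s\Phi_Cf].
\]
Write $X_{n+s}[f]=D_n[X_s[f]]+X_n[\psi_sf]$. Apply \eqref{eq:tele} to $\psi_s\Phi_Sf$ and $\psi_s\Phi_Lf$, and \eqref{eq:W} to $\psi_{n+s}\Phi_Lf$. This gives
\begin{equation}\label{eq:exp}
Y_n(s)=\psi_{n+s}\Phi_Sf(x)+\sum_{k\ge0}D_k[F^s_{n-k}],\qquad
F_j^s=\begin{cases}X_1[\psi_{j-1+s}\Phi_Sf],&j\ge1,\\X_s[f]-X_1[\psi_{s-1}\Phi_Lf],&j=0,\\-X_1[\psi_{j-1+s}\Phi_Lf],&j\le-1.\end{cases}
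\end{equation}
Here $|F_j^s|_*\le Cc_j\|f\|$. Hence \eqref{eq:weights}--\eqref{eq:tele} give, uniformly in $s\le1$ and $\varphi\in A_C$,
\begin{equation}\label{eq:Ybound}
\begin{gathered}
\E|Y_n(s)|\le C\|f\|\e^{\rho n},\qquad\E|X_n[\varphi]|\le C\|\varphi\|\e^{\rho n},\\
\text{and under (Gap)}\qquad\E|Y_n(s)|\le C\|f\|a_n .
\end{gathered}
\end{equation}
The first two bounds prove the $L^1$ estimate in Theorem \ref{thm:large}. That estimate implies
\begin{equation}\label{eq:rate}
\E|X_k[g-\Phi_1g]|\le C\|g\|\e^{-\kappa k}a_k^2,\qquad g\in B_h .
\end{equation}

\begin{lemma}\label{lem:lln}
Almost surely, $\cM$ is a positive measure with $\cM\le C\|W\|\pi$ and $\cM\psi_t=\e^{\lambda_1t}\cM$. For every non-negative $g_0\in L^1(\pi)$,
\[
\sup_{|g|\le g_0}\E\big|a_k^{-2}X_k^\circ[g]-\cM[g]\big|\to0 .
\]
\end{lemma}

\begin{proof}
We have $a_k^{-2}\psi_k\Phi_L\to\cN^{p-1}\Phi_1/(p-1)!$ in operator norm. By the $L^1$ estimate, $a_k^{-2}X_k[g]\to\cM[g]$ in $L^1$, uniformly over $\|g\|\le1$. By Lemma \ref{lem:exc}, the same is true of $X_k^\circ$.

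Since $\|\Phi_1g\|\le C\pi[|g|]$, the functional $\cM$ has a density with respect to $\pi$ bounded by $C\|W\|$. The convergence just proved gives $\cM[h\one_A]\ge0$ a.s.\ for all $A$ in a countable generating algebra, so $\cM$ is positive. The eigenmeasure property follows from $\cN^p\Phi_1=0$.

Finally, split $g$ according to whether $g_0\le Kh$. The part on $\{g_0\le Kh\}$ has norm at most $K$. The other part contributes at most $C\pi[g_0\one_{\{g_0>Kh\}}]$, which tends to $0$ as $K\to\infty$.
\end{proof}

\paragraph*{Second moments.}
We use the many-to-two formula, compare \cite[Lemma A.1]{DH}. For $s\le s'$,
\begin{equation}\label{eq:m2}
\E_{\delta_y}\big[X_s[f]X_{s'}[g]\big]=\psi_s[f\,\psi_{s'-s}g](y)+\int_0^s\psi_u\big[V[\psi_{s-u}f,\psi_{s'-u}g]\big](y)\,\dd u .
\end{equation}
It follows by conditioning on $\cF_s$ and sorting pairs of distinct particles by the branching event at which their ancestral lines separate. For $f,g\ge0$ it holds in $[0,\infty]$ without moment assumptions. Integrating against $\cM$ gives, for $s\le s'\le1$ and $f,g\in B_h$,
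\begin{equation}\label{eq:M2}
\E^{\cM}\big[X_s[f]X_{s'}[g]\big]=\e^{\lambda_1s}\cM[f\,\psi_{s'-s}g]+\int_0^s\e^{\lambda_1u}\cM\big[V[\psi_{s-u}f,\psi_{s'-u}g]\big]\dd u .
\end{equation}
All terms converge absolutely, by (M) and the case $f=g=h$.

\paragraph*{Truncation.}
Let $S\subset[0,1]$ be a finite set containing $1$ or, when (M*) is assumed, $S=\mathbb Q\cap[0,1]$. Put $\Theta=\sup_{s\in S}X_s[h]$ and $G(y)=\E_{\delta_y}[\Theta^2]$. In both cases $\pi[G]<\infty$ and the tail bound in (M*) holds. Let $\chi_k$ be the indicator that the initial particle lies outside $E_k$ and that $\Theta\le a_k$. Define
\[
D_k^\circ[F]=D_k[\chi_kF].
\]

\begin{lemma}\label{lem:trunc}
There are random variables $R_k$ such that $|D_k[F]-D_k^\circ[F]|\le|F|_*R_k$ for every linear statistic $F$ with times in $S$. Almost surely $R_k=O(\e^{\rho k})$, and under (Gap) $\sum_kR_k/a_k<\infty$.
\end{lemma}

\begin{proof}
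Write $\Theta^u=\Theta(X^u)$. The inequality holds with
\[
R_k=\sup_{s\in S}\sum_{x_u\in E_k}X_s^u[h]+CX_k[h\one_{E_k}]+\sum_{x_u\notin E_k}\Big(\Theta^u\one_{\{\Theta^u>a_k\}}+\E_{\delta_{x_u}}[\Theta;\Theta>a_k]\Big).
\]
By the tail bound, Lemma \ref{lem:exc} and Borel--Cantelli, the first two terms are a.s.\ $O(k^2\e^{\theta k})$. Divide the last term by $a_k$ and sum over $k$. Since $a_k$ grows geometrically, the result has mean at most
\[
C\sum_ka_k\E^\pi[\Theta;\Theta>a_k]\le C\E^\pi[\Theta^2]<\infty.\qedhere
\]
\end{proof}

\subsection{Large regime}

The following proposition contains all the pathwise estimates on $Y_n$ that we need. Let $\cJ_i$ be the family of the $2^i$ closed dyadic subintervals of $[0,1]$ of length $2^{-i}$. Put
\[
O_n^0=\sup_{s\le1}|Y_n(s)|,\qquad O_n^i=\max_{J\in\cJ_i}\sup_{s,t\in J}|Y_n(s)-Y_n(t)|\quad(i\ge1).
\]

\begin{proposition}\label{prop:osc}
Assume (M*) and let $f$ be regular.
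\begin{enumerate}
\item[(a)] $O_n^0=O(n^2\e^{\rho n})$ a.s.
\item[(b)] Under (Gap), $\lim_{i\to\infty}\limsup_{n\to\infty}\PP(O_n^i>\varepsilon a_n)=0$ for every $\varepsilon>0$.
\item[(c)] Under (Gap), $n^{-1/2}\max_{k\le n}O_k^0/a_k\to0$ in probability.
\end{enumerate}
\end{proposition}

We first finish the large regime and then prove the proposition.

\begin{proof}[Proof of Theorem \ref{thm:large}]
Only the almost sure statement remains. Apply \eqref{eq:Ybound} and Borel--Cantelli to a basis of $A_C$. This gives $\sup_{s\le1}|X_n[\psi_s\Phi_Cf]|=O(n^2\e^{\rho n})$ a.s. Together with (a), we get $\widehat X_t[f]=O(t^2\e^{\rho t})$ a.s. This suffices, because $\rho$ can be decreased slightly.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:osc}]
We take $S=\mathbb Q\cap[0,1]$.

\emph{Step 1: reduction to empirical processes.}
Under (R1), put $I_n=S$ and $\tilde\cG_{n,j}=\emptyset$.

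Under (R2) we discretise time. For a dyadic interval $J$, let\footnote{These suprema are universally measurable. If $H_J$, or the function $g_j^J$ of Step 3, is not Borel, replace it by a Borel majorant with the same bound and the same $\pi$-integral. Taking minima over dyadic ancestors preserves $H_{J'}\le H_J$ for $J'\subseteq J$. Only these properties are used.}
\[
\Delta_J=\sup_{s,t\in J}|X_s[f]-X_t[f]|,\qquad H_J(y)=\E_{\delta_y}[\Delta_J].
\]
The population size is right-continuous, so $\Delta_J\le C\Theta$ and $\|H_J\|\le C$. Clearly $|\psi_sf-\psi_tf|\le H_J$ for $s,t\in J$. If $J=[s,s+\delta]$, the branching property gives $H_J\le\psi_sH_{[0,\delta]}$. Hence (R2) and \eqref{eq:couple} yield
\begin{equation}\label{eq:HJ}
\pi[H_J]\le C2^{-\alpha l},\qquad J\in\cJ_l .
\end{equation}
Let $n^*=C_1n$, where the integer $C_1\ge1$ is so large that $2^{-\alpha n^*}a_n^2$ is bounded. Let $I_n$ be the set of endpoints of the intervals in $\cJ_{n^*}$. Put $\tilde\cG_{n,j}=\{\tilde F_j^J:J\in\cJ_{n^*}\}$, where
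\[
\tilde F_j^J=X_1[\psi_{j-1}\Phi_SH_J]\ \ (j\ge1),\qquad\tilde F_0^J=\Delta_J,\qquad\tilde F_j^J=0\ \ (j<0).
\]
For $s,t\in J\in\cJ_{n^*}$, the definition of $R_n$ gives
\[
|X_{n+s}[f]-X_{n+t}[f]|\le\sum_u(\chi_n\Delta_J)(X^u)+CR_n\le D_n^\circ[\Delta_J]+X_n[H_J]+CR_n .
\]
We expand $X_n[\Phi_SH_J]$ by \eqref{eq:tele}. The term $X_n[(\Phi_L+\Phi_C)H_J]$ is at most $C\pi[H_J]X_n[h]$ in modulus. The two centring terms in $Y_n$ vary over $J$ by at most $C\pi[H_J](X_n[h]+a_n^2\|W\|)$. By \eqref{eq:HJ} and Lemma \ref{lem:trunc}, therefore,
\begin{equation}\label{eq:fine}
|Y_n(s)-Y_n(t)|\le\sum_k|D_k^\circ[\tilde F_{n-k}^J]|+Cr_n,\qquad s,t\in J\in\cJ_{n^*},
\end{equation}
where
\[
r_n=\e^{\theta n}+\sum_kc_{n-k}R_k+\|W\|+a_n^{-2}X_n[h].
\]
We use the same $r_n$ under (R1). Its last term has bounded mean, so it is a.s.\ $O(n^2)$. By \eqref{eq:weights} and Lemma \ref{lem:trunc}, almost surely $r_n=O(\e^{\rho n})$, and $r_n=o(a_n)$ under (Gap).

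In both cases, define the countable classes
\begin{align*}
\cG_{n,j}^0&=\{F_j^s:s\in I_n\}\cup\tilde\cG_{n,j},\\
\cG_{n,j}^i&=\{F_j^s-F_j^t:s,t\in I_n\cap J,\ J\in\cJ_i\}\cup\tilde\cG_{n,j},\qquad1\le i\le n .
\end{align*}
After multiplying $f$ by a small constant, all their members are bounded by $c_j\Theta$. For $j\le n$ and $k=n-j$, put
\[
Z_{n,j}^i=\frac1{c_ja_k}\sup_{F\in\cG_{n,j}^i}|D_k^\circ[F]| .
\]
Combine \eqref{eq:exp} and Lemma \ref{lem:trunc} with right-continuity under (R1), or with \eqref{eq:fine} under (R2). This gives
\begin{equation}\label{eq:reduce}
O_n^i\le3\sum_{j\le n}c_ja_{n-j}Z_{n,j}^i+Cr_n,\qquad0\le i\le n .
\end{equation}

Let $Q_k=a_k^{-2}\int X_k^\circ(\dd y)\PP_{\delta_y}$, which is an $\cF_k$-measurable finite measure. The \emph{oscillation} of a set of functionals is the pointwise supremum of $|F-F'|$ over its members. Steps 2 and 3 establish the following two claims.
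\begin{enumerate}
\item[(P1)] There are $\cF_k$-measurable $\Lambda_k\ge1$, with $Q_k[\Theta^2]\le\Lambda_k^2$ and $(\Lambda_k^2)$ uniformly integrable, and a deterministic non-increasing integrable $\Upsilon:(0,1]\to[1,\infty)$, with the following property. For all $n$, $j$, $\varepsilon$ and $k=n-j$, the class $c_j^{-1}\cG_{n,j}^0$ is covered by at most $\exp((1+|j|)^2\Upsilon(\varepsilon)^2)$ sets whose oscillations have $L^2(Q_k)$-norm at most $\varepsilon\Lambda_k$.
\item[(P2)] There are $g_j^J\in L^1(\pi)$ such that, for $1\le i\le n$, each $F\in c_j^{-1}\cG_{n,j}^i$ satisfies $\E_{\delta_\cdot}|F|^2\le g_j^J$ for some $J\in\cJ_i$. For fixed $j$, $\max_{J\in\cJ_i}\cM[g_j^J]\to0$ a.s.\ as $i\to\infty$.
\end{enumerate}
By taking differences of pairs of covering sets, (P1) extends to all the classes $\cG_{n,j}^i$, with $2\Upsilon(\varepsilon/2)$ in place of $\Upsilon(\varepsilon)$. We keep the name $\Upsilon$ for this function.

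\emph{Step 2: the claims under (R1).}
Let $\Lambda_k^2=1+a_k^{-2}X_k^\circ[G]$. This converges in $L^1$ by Lemma \ref{lem:lln}, so it is uniformly integrable.

Fix $J=[r-\delta,r]\in\cJ_l$ and consider the martingale $M_s=X_s[\psi_{r-s}f]$, $s\in J\cap S$. It satisfies $|X_s[f]-M_s|\le\omega_f(\delta)\Theta$. Also $\|\psi_sf-\psi_tf\|\le C\omega_f(\delta)$ for $s,t\in J$. Hence
\begin{equation}\label{eq:R1osc}
c_j^{-1}|F_j^s-F_j^t|\le C\omega_f(\delta)\Theta+\one_{\{j=0\}}|M_s-M_t|,\qquad s,t\in J\cap S .
\end{equation}
The function $v(s)=Q_k[|M_s|^2]$ is non-decreasing and bounded by $C\Lambda_k^2$. Split $J\cap S$ into at most $C4^l$ pieces according to the value of $\lfloor4^lv(s)/\Lambda_k^2\rfloor$. Apply Doob's $L^2$ inequality to finite subsets of a piece, and then monotone convergence. This shows that the oscillation of $M$ on each piece has $L^2(Q_k)$-norm at most $4\cdot2^{-l}\Lambda_k$.

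We have thus covered $c_j^{-1}\cG_{n,j}^0$ by $C8^l$ sets with oscillations of norm at most $\varepsilon_l\Lambda_k$, where $\varepsilon_l=C(\omega_f(2^{-l})+2^{-l})$. Take $\Upsilon(\varepsilon)=C(1+\min\{l:\varepsilon_l\le\varepsilon\})^{1/2}$. By (R1),
\[
\int_0^1\Upsilon(\varepsilon)\,\dd\varepsilon\le C+C\sum_{l\ge0}\frac{\varepsilon_l}{\sqrt{l+1}}<\infty .
\]
This proves (P1).

For (P2), note that $\E_{\delta_\cdot}|M_r-M_{r-\delta}|^2=\psi_{r-\delta}[\Var_\cdot X_\delta[f]]$. By \eqref{eq:R1osc} we may take
\[
g_j^J=C\omega_f(\delta)^2G+2\psi_{r-\delta}\big[\Var_\cdot X_\delta[f]\big].
\]
Then $\cM[g_j^J]\le C\omega_f(\delta)^2\cM[G]+C\cM[\Var_\cdot X_\delta[f]]$. By \eqref{eq:M2},
\[
\cM\big[\Var_\cdot X_\delta[f]\big]=\e^{\lambda_1\delta}\cM[|f|^2]-\cM[|\psi_\delta f|^2]+\int_0^\delta\e^{\lambda_1(\delta-u)}\cM\big[V[\psi_uf,\psi_u\bar f]\big]\dd u .
\]
This tends to $0$ with $\delta$, because $\omega_f(\delta)\to0$, $\cM[h^2]<\infty$ and the integral converges absolutely.

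\emph{Step 3: the claims under (R2).}
For $J\in\cJ_l$, put
\[
\Gamma_j^J=\Delta_J+X_1[\psi_{(j-1)^+}H_J]+C\e^{c|j|}\pi[H_J]\Theta .
\]
Suppose that $|g|\le H_J$. Then $|\psi_{j-1}\Phi_Sg|\le\psi_{j-1}H_J+C\e^{cj}\pi[H_J]$ for $j\ge1$, and $|\psi_{j-1}\Phi_Lg|\le C\pi[H_J]$ for $j\le0$. We apply this to $g=\psi_sf-\psi_tf$ and to $g=H_{J'}$, and find
\[
|F_j^s-F_j^t|\le\Gamma_j^J\quad(s,t\in J),\qquad|\tilde F_j^{J'}|\le\Gamma_j^J\quad(J'\subseteq J).
\]
Moreover $\Gamma_j^J\le C\e^{c|j|}\Theta$, and $\E^\pi[\Gamma_j^J]\le C\e^{c|j|}2^{-\alpha l}$ by \eqref{eq:HJ}.

Let $g_j^J=c_j^{-2}\E_{\delta_\cdot}[(\Gamma_j^J)^2]$. By Proposition \ref{prop:check}(iv), $\E_{\delta_\cdot}[\Theta^b]$ is bounded. H\"older's inequality between the exponents $1$ and $b$ gives, with $\beta=\alpha(b-2)/(b-1)$,
\[
\|g_j^J\|\le C\e^{c|j|},\qquad\pi[g_j^J]\le C\e^{c|j|}2^{-\beta l}.
\]
Since $\cM\le C\|W\|\pi$, this proves (P2).

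For (P1), define
\[
\Lambda_k^2=1+a_k^{-2}X_k[1+G]+\sum_{l\le\sqrt k}\ \sum_{|j|\le l}\ \sum_{J\in\cJ_l}2^{\beta l}a_k^{-2}\big|X_k[g_j^J-\Phi_1g_j^J]\big| .
\]
By \eqref{eq:rate}, the triple sum has mean at most $C\e^{C\sqrt k-\kappa k}$. As $G$ is bounded here, $\Lambda_k^2$ converges in $L^1$. Using $\|\Phi_1g\|\le C\pi[|g|]$, we get
\[
c_j^{-2}Q_k[(\Gamma_j^J)^2]\le a_k^{-2}X_k[g_j^J]\le C\e^{c|j|}2^{-\beta l}\Lambda_k^2,\qquad|j|\le l\le\sqrt k,\quad J\in\cJ_l .
\]
Given $\varepsilon$, take $l=\lceil C_2(1+|j|+\log(1/\varepsilon))\rceil$, with $C_2\ge1$ so large that the right side is at most $\varepsilon^2\Lambda_k^2/4$.

If $l\le\min(\sqrt k,n^*)$, cover the class by the $2^{l+1}$ sets $\{F_j^s:s\in I_n\cap J\}$ and $\{\tilde F_j^{J'}:J'\subseteq J\}$, $J\in\cJ_l$. Their oscillations are at most $2\Gamma_j^J$. Otherwise $n=k+j\le2l^2$, so the class has at most $2^{n^*+2}\le\e^{Cl^2}$ members, and we cover it by singletons. Thus (P1) holds with $\Upsilon(\varepsilon)=C(1+\log(1/\varepsilon))$.

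\emph{Step 4: conclusion.}
Condition on $\cF_k$, where $k=n-j$. Apply Lemma \ref{lem:max} to the subtrees of the particles outside $E_k$, with the class $c_j^{-1}\chi_k\cG_{n,j}^i$, the envelope $\chi_k\Theta$ and $a=a_k$. By (P1),
\begin{equation}\label{eq:fourth}
\E[(Z_{n,j}^i)^4\mid\cF_k]\le C(1+|j|)^4\Lambda_k^4 .
\end{equation}
In particular $\E Z_{n,j}^i\le C(1+|j|)$. By \eqref{eq:weights}, the sum in \eqref{eq:reduce} then has mean at most $C\e^{\rho n}$. Part (a) follows by Borel--Cantelli.

Now assume (Gap), so that
\begin{equation}\label{eq:reduce2}
O_n^i/a_n\le C\sum_{j\le n}\e^{-\kappa|j|}Z_{n,j}^i+Cr_n/a_n,\qquad r_n/a_n\to0\text{ a.s.}
\end{equation}
For (b), it suffices by dominated convergence to prove $\lim_i\limsup_n\E Z_{n,j}^i=0$ for each $j$. Fix $\eta\in(0,1)$ and consider the $\cF_k$-measurable event
\[
\Omega_k^i=\Big\{\max_{J\in\cJ_i}a_k^{-2}X_k^\circ[g_j^J]\le\eta^2\Big\}.
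\]
By (P2) and Lemma \ref{lem:lln}, $\lim_i\liminf_k\PP(\Omega_k^i)=1$. By \eqref{eq:fourth}, $Z_{n,j}^i$ is bounded in $L^2$ uniformly in $i$ and $n$. So the complement of $\Omega_k^i$ contributes nothing in the limit. On $\Omega_k^i$ we use Lemma \ref{lem:max}(i) and then Lemma \ref{lem:exc}:
\[
\E[Z_{n,j}^i;\Omega_k^i]\le C(1+|j|)\int_0^\eta\Upsilon(\varepsilon)\,\dd\varepsilon+C_{\eta,j}\E^\pi[\Theta^2;\Theta>a_k/C_{\eta,j}].
\]
Letting $n\to\infty$, then $i\to\infty$, and then $\eta\to0$ proves (b).

For (c), suppose that $Z\ge0$ satisfies $\E[Z^4\mid\cF_k]\le C\Lambda_k^4$. Then, for all $K,K'>0$,
\begin{equation}\label{eq:UI}
\E[Z^2;Z>K]\le C\E[\Lambda_k^2;\Lambda_k>K']+CK'^4/K^2 .
\end{equation}
Hence the family $(Z_{n,j}^0)^2/(1+|j|)^2$ is uniformly integrable. Let $\zeta_n$ be the sum in \eqref{eq:reduce2} with $i=0$. By Cauchy--Schwarz, $\zeta_n^2$ is at most a constant times a convex combination of members of this family. So $(\zeta_n^2)$ is uniformly integrable, and
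\[
\PP\Big(\max_{k\le n}\zeta_k>\varepsilon\sqrt n\Big)\le\frac{n+1}{\varepsilon^2n}\sup_k\E[\zeta_k^2;\zeta_k>\varepsilon\sqrt n]\to0 .
\]
Since $\sup_kr_k/a_k<\infty$ a.s., part (c) follows.
\end{proof}

\subsection{Small regime}

One central limit theorem serves both remaining regimes. For linear statistics put $\langle F,F'\rangle=\cM[\Cov_\cdot(F,F')]$. By (M),
\begin{equation}\label{eq:bracket}
|\langle F,F'\rangle|\le C\|W\|\,|F|_*|F'|_* .
\end{equation}

\begin{lemma}\label{lem:clt}
Assume (Gap). Let $F_{n,k}$ be real linear statistics with times in a fixed finite set $S$. Suppose that $\sup_n\sum_k|F_{n,k}|_*^2<\infty$, that $|F_{n,k}|_*\to0$ for each $k$, and that $\sum_k\langle F_{n,k},F_{n,k}\rangle\to\sigma^2$ a.s. Then $\sum_ka_k^{-1}D_k[F_{n,k}]$ converges stably to a variable which, given $\cF_\infty$, is centred Gaussian with variance $\sigma^2$.
\end{lemma}

\begin{proof}
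By Lemma \ref{lem:trunc} and dominated convergence, we may replace $D_k$ by $D_k^\circ$.

List the particles alive at time $0$, then those alive at time $1$, and so on. Reveal their unit-time subtrees one at a time, padding the list with zero terms after extinction. This gives a filtration that does not depend on $n$ and generates $\cF_\infty$. The time and position of each particle in the list are known before its subtree is revealed. So the individual summands of $\sum_ka_k^{-1}D_k^\circ[F_{n,k}]$ are martingale differences. Their conditional variances add up to
\[
\sum_ka_k^{-2}X_k^\circ\big[\Var_\cdot(F_{n,k}\one_{\{\Theta\le a_k\}})\big],
\]
which has bounded mean.

If $|F|_*\le1$, removing the indicator changes the variance by at most $2(G\,\E_{\delta_\cdot}[\Theta^2;\Theta>a_k])^{1/2}$. This tends to $0$ in $L^1(\pi)$. By Lemmas \ref{lem:exc} and \ref{lem:lln}, the sum above therefore differs from $\sum_k\langle F_{n,k},F_{n,k}\rangle$ in $L^1$ by at most $\sum_k\epsilon_k|F_{n,k}|_*^2$, where $\epsilon_k\to0$ does not depend on $n$. This bound tends to $0$ as $n\to\infty$.

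The fourth moments of the martingale differences add up to at most
\[
C\sum_k|F_{n,k}|_*^4\,a_k^{-2}\E^\pi[\Theta^4;\Theta\le a_k].
\]
This also tends to $0$, since $a_k^{-2}\E^\pi[\Theta^4;\Theta\le a_k]\to0$ by dominated convergence. Theorem \ref{thm:mclt} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Fix $0\le r\le t$ and $f,g$ with $\Phi_Cf=\Phi_Cg=0$. Put $f_u=\Psi_{r-u}f$ and $g_u=\Psi_{t-u}g$. For $k\in\mathbb Z$, put
\[
\mathsf F_k=X_1[f_{k+1}]+\one_{\{k\le r<k+1\}}X_{r-k}[f],\qquad\mathsf G_k=X_1[g_{k+1}]+\one_{\{k\le t<k+1\}}X_{t-k}[g].
\]
The expansion \eqref{eq:exp} says that
\[
\widehat X_{n+r}[f]=O(\e^{\theta n})+\sum_{k\ge-n}D_{n+k}[\mathsf F_k],
\]
and similarly for $\widehat X_{n+t}[g]$. The statistics $(a_{n+k}/a_n)\mathsf F_k$ have size at most $C\e^{-\kappa|k|}$ by \eqref{eq:weights}, and $a_{n+k}/a_n\to\e^{\lambda_1k/2}$. Apply Lemma \ref{lem:clt} to real parts of finite linear combinations, using \eqref{eq:bracket} for dominated convergence. This gives stable convergence of the finite-dimensional distributions to a conditionally Gaussian limit with covariance
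\[
\e^{-\lambda_1(r+t)/2}\sum_{k\in\mathbb Z}\e^{\lambda_1k}\langle\mathsf F_k,\mathsf G_k\rangle .
\]

To evaluate this sum, note that $f=\Phi_Lf+\Phi_Sf$ implies
\[
\psi_{k+1-u}f_{k+1}+\one_{\{u\le r<k+1\}}\psi_{r-u}f=f_u,\qquad u\in[k,k+1],
\]
and similarly for $g$. In particular $\E_{\delta_\cdot}\mathsf F_k=f_k$. Applying \eqref{eq:M2} to the four products in $\mathsf F_k\mathsf G_k$, we obtain
\begin{align*}
\e^{\lambda_1k}\langle\mathsf F_k,\mathsf G_k\rangle
&=\e^{\lambda_1(k+1)}\cM[f_{k+1}g_{k+1}]-\e^{\lambda_1k}\cM[f_kg_k]+\int_k^{k+1}\e^{\lambda_1u}\cM[V[f_u,g_u]]\,\dd u\\
&\quad+\one_{\{k\le r<k+1\}}\e^{\lambda_1r}\cM[fg_r]-\one_{\{k\le t<k+1\}}\e^{\lambda_1t}\cM[g\,\psi_{r-t}\Phi_Lf].
\end{align*}
The first two terms telescope. They vanish as $k\to\pm\infty$, because $2\theta<\lambda_1<2\theta'$. Summing over $k$ and replacing $u$ by $r-u$ gives \eqref{eq:covS}.

Finally, $\widehat X_{n+s}[f]=Y_n(s)$ for $s\in[0,1]$. So under (M*) and regularity, Proposition \ref{prop:osc}(b) gives \eqref{eq:modulus} for $\widehat X_{n+t}[f]/a_n$. Multiplication by the continuous function $\e^{-\lambda_1t/2}$ preserves functional convergence.
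\end{proof}

\subsection{Critical regime}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
We work on a fixed interval $[0,T]$. By \eqref{eq:tele}, uniformly in $t$,
\begin{equation}\label{eq:U}
U_n^{i,f}(t)=O(n^{-p/2})+n^{1-q_f-p/2}\sum_{k<\lfloor nt\rfloor}\e^{-\lambda_i(k+1)}D_k\big[X_1[\e^{\cN(nt-k-1)}\Phi_if]\big].
\end{equation}

\emph{Step 1: finite-dimensional distributions.}
Put $\phi=\cN^{q_f-1}\Phi_if$ and $\phi'=\cN^{q_g-1}\Phi_jg$. Then $\psi_u\phi=\e^{\lambda_iu}\phi$ and $\psi_u\phi'=\e^{\lambda_ju}\phi'$. At time $r$, the sum in \eqref{eq:U} has the form $\sum_{k<\lfloor nr\rfloor}a_k^{-1}D_k[F_{n,k}]$ with $|F_{n,k}|_*\le Cn^{-1/2}$. Up to a statistic of size $O(n^{-3/2})$,
\[
F_{n,k}=n^{-p/2}a_k\e^{-\lambda_i(k+1)}\frac{(r-k/n)^{q_f-1}}{(q_f-1)!}X_1[\phi].
\]
Let $F'_{n,k}$ be the corresponding statistics for $U_n^{j,g}(t)$, where $t\ge r$. Let $\varpi(u)$ be the integrand in \eqref{eq:covC}, and put $z=\lambda_1-\lambda_i-\lambda_j$, which is purely imaginary. By \eqref{eq:M2},
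\[
\sum_k\langle F_{n,k},F'_{n,k}\rangle=\Big((\e^z-1)\cM[\phi\phi']+\cM[V[\phi,\phi']]\int_0^1\e^{zu}\dd u\Big)\frac1n\sum_{k<\lfloor nr\rfloor}\e^{zk}\varpi(k/n)+o(1).
\]
If $z=0$, that is, if $\lambda_j=\bar\lambda_i$, this converges to \eqref{eq:covC}. If $z\ne0$ and $\e^z=1$, the first factor vanishes. If $\e^z\ne1$, the second factor tends to $0$ by summation by parts.

The statistics used in the small regime have sizes at most $C\e^{-\kappa|n-k|}$. By \eqref{eq:bracket}, their total covariance with the $F_{n,k}$, or with their conjugates, is $O(n^{-1/2})$. Lemma \ref{lem:clt} now gives the joint convergence and the conditional independence.

\emph{Step 2: tightness.}
Expand $\e^{\cN(nt-k-1)}$ in powers of $t$. The sum in \eqref{eq:U} becomes a finite sum of terms
\[
t^l\sum_{k<\lfloor nt\rfloor}\beta_{n,k}\,a_k^{-1}D_k[X_1[\varphi]],
\]
with $\varphi\in A_i$ and deterministic coefficients $|\beta_{n,k}|\le Cn^{-1/2}$. Take $S=\{1\}$. By Lemma \ref{lem:trunc}, replacing $D_k$ by $D_k^\circ$ causes an error that is a.s.\ $O(n^{-1/2})$, uniformly in $t$.

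Given $\cF_k$, the martingale difference $d_k=a_k^{-1}D_k^\circ[X_1[\varphi]]$ is a sum of independent centred variables bounded by a constant. Hence
\[
\E[|d_k|^4\mid\cF_k]\le C\big(1+a_k^{-2}X_k^\circ[G]\big)^2 .
\]
By Lemma \ref{lem:lln} and the argument of \eqref{eq:UI}, the family $(|d_k|^2)$ is uniformly integrable.

Given $\eta>0$, truncate and recentre to write $d_k=d_k'+d_k''$. Here both terms are martingale differences, $|d_k'|\le C_\eta$ and $\E|d_k''|^2\le\eta$. Burkholder's inequality gives
\[
\E\Big|\sum_{k_1\le k<k_2}\beta_{n,k}d_k'\Big|^4\le C_\eta\Big(\frac{k_2-k_1}n\Big)^2 .
\]
By Kolmogorov's criterion for the linear interpolations, the partial sums of $\beta_{n,k}d_k'$ satisfy \eqref{eq:modulus}. By Doob's inequality, the maximal partial sum of $\beta_{n,k}d_k''$ has second moment at most $C\eta$. Letting $\eta\to0$ proves \eqref{eq:modulus} for $U_n^{i,f}$, and hence (i).

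\emph{Step 3: the remainder.}
The difference in (ii) equals $n^{1-q_f-p/2}\e^{-\lambda_1nt/2}Y_k(nt-k)$, where $k=\lfloor nt\rfloor$. Its modulus is at most $Cn^{-1/2}|Y_k(nt-k)|/a_k$. For fixed $t$, this tends to $0$ in $L^1$ by \eqref{eq:Ybound}. The uniform statement follows from Proposition \ref{prop:osc}(c).
\end{proof}

\subsection{Necessity of the moment condition}\label{sec:nec}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Here $a_n=\e^{\lambda_1n/2}$. Apply (b) to $f$ at time $n+1$ and to $\psi_1f$ at time $n$. The centring terms cancel, so
\[
\zeta_n:=a_n^{-1}\big(X_{n+1}[f]-X_n[\psi_1f]\big)=a_n^{-1}D_n[X_1[f]]
\]
is tight.

Let $F^\sharp$ be the difference of two independent copies of $X_1[f]$ started from the same point. For $K>0$, put
\[
g_K(y)=\min\big(Kh(y),\ \E_{\delta_y}[(F^\sharp)^2;|F^\sharp|\le K]\big).
\]
Then $g_K\in B_h$, and $g_K\uparrow2\Var_\cdot X_1[f]$ as $K\to\infty$. We have $1-\cos v\ge v^2/4$ for $|v|\le1$. So, for real $t$ and $a_n\ge|t|K$,
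\[
\big|\E[\e^{\mathrm it\zeta_n}\mid\cF_n]\big|^2=\prod_u\E_{\delta_{x_u}}\cos(tF^\sharp/a_n)\le\exp\Big(-\frac{t^2}4a_n^{-2}X_n[g_K]\Big).
\]
By (a), it follows that $\limsup_n|\E\e^{\mathrm it\zeta_n}|\le\E\exp(-t^2w\tilde\varphi_1[g_K]/8)$.

Suppose that $\tilde\varphi_1[\Var_\cdot X_1[f]]=\infty$. Letting $K\to\infty$ bounds this limit superior by $\PP(w=0)<1$ for every $t\ne0$, which contradicts tightness. So the variance is integrable. Since $h\le f$, $\psi_1f\le Ch$ and $\tilde\varphi_1[h^2]<\infty$, we get $\E^{\tilde\varphi_1}[X_1[h]^2]<\infty$. Finally, by \eqref{eq:m2},
\begin{equation}\label{eq:mono}
\E^{\tilde\varphi_1}[X_s[h]^2]=\e^{\lambda_1s}\Big(\tilde\varphi_1[h^2]+\int_0^s\e^{-\lambda_1u}\tilde\varphi_1\big[V[\psi_uh,\psi_uh]\big]\dd u\Big),
\end{equation}
which is increasing in $s$.
\end{proof}

\begin{proof}[Proof of the simplified theorem]
Take $h=1$ and $\pi=\tilde\varphi_1$. If (a) holds, Proposition \ref{prop:check}(iv) and Theorems \ref{thm:large} and \ref{thm:small} give $\E W_\infty=\varphi_1(x)>0$, the tightness in (b), and the functional convergence. If (b) holds, Theorem \ref{thm:nec} with $f=1$ gives (M). Since $\psi_u1\ge\e^{-\|\gamma\|_\infty u}$, identity \eqref{eq:mono} then yields $\tilde\varphi_1[\gamma\,\cE_\cdot[N(N-1)]]<\infty$, and (a) follows. The last assertion is Example \ref{ex:sharp}.
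\end{proof}

\appendix
\section{Useful results}

We use the stable martingale central limit theorem in the following form, see \cite[Theorem 3.2 and Corollary 3.1]{HH} or \cite[Theorem 6.1]{HL}. Infinite rows reduce to finite ones by discarding tails that tend to $0$ in $L^2$.

\begin{theorem}\label{thm:mclt}
For each $n$, let $(d_{n,l})_{l\ge1}$ be real martingale differences for one fixed filtration $(\mathcal H_l)$, with $\sum_l\E d_{n,l}^2<\infty$. Suppose that $\sum_l\E d_{n,l}^4\to0$ and that $\sum_l\E[d_{n,l}^2\mid\mathcal H_{l-1}]\to\sigma^2$ in probability, where $\sigma^2$ is a finite random variable. Then $\sum_ld_{n,l}$ converges $\mathcal H_\infty$-stably to $\sigma$ times an independent standard Gaussian variable.
\end{theorem}

Next is the maximal inequality behind Ossiander's theorem, as given in \cite[Lemma 19.34]{vdV}.

\begin{theorem}\label{thm:oss}
Let $\eta_1,\dots,\eta_N$ be i.i.d.\ with law $P$. Let $\cG$ be a countable class of real functions with $|F|\le T$ and $P[F^2]<\delta^2$ for all $F\in\cG$. Let $L(\varepsilon)^2$ be the maximum of $1$ and the logarithm of the least number of brackets $\{F:F^-\le F\le F^+\}$ with $\|F^+-F^-\|_{L^2(P)}<\varepsilon$ that cover $\cG$. Then, for a universal constant $C$,
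\[
\E\sup_{F\in\cG}\Big|\frac1{\sqrt N}\sum_l(F(\eta_l)-P[F])\Big|\le C\int_0^\delta L(\varepsilon)\,\dd\varepsilon+C\sqrt N\,P\big[T;T>\sqrt N\delta/L(\delta)\big].
\]
\end{theorem}

We need a version for variables that are not identically distributed. It follows by a standard symmetrisation argument.

\begin{lemma}\label{lem:max}
Let $\omega_1,\dots,\omega_N$ be independent with laws $P_1,\dots,P_N$. Let $a>0$, $\Lambda\ge1$ and $Q=a^{-2}\sum_lP_l$. Let $\cG$ be a countable class of complex functions bounded by an envelope $T\le a$ with $Q[T^2]\le\Lambda^2$. Let $\Upsilon:(0,1]\to[1,\infty)$ be non-increasing. Suppose that for each $\varepsilon\le1$, the class $\cG$ is covered by at most $\exp(\Upsilon(\varepsilon)^2)$ sets whose oscillations have $L^2(Q)$-norm at most $\varepsilon\Lambda$. Put
\[
Z=a^{-1}\sup_{F\in\cG}\Big|\sum_l(F(\omega_l)-P_l[F])\Big|.
\]
Then the following hold with a universal constant $C$.
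\begin{enumerate}
\item[(i)] If $\eta\le1$ and $Q[|F|^2]\le\eta^2\Lambda^2$ for all $F\in\cG$, then
\[
\E Z\le C\Lambda\int_0^\eta\Upsilon(\varepsilon)\,\dd\varepsilon+\frac{C\Upsilon(\eta)}{\eta\Lambda}\,Q\big[T^2;T>\eta a/\Upsilon(\eta)\big].
\]
\item[(ii)] $(\E Z^4)^{1/4}\le C\Lambda\int_0^1\Upsilon(\varepsilon)\,\dd\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may treat real and imaginary parts separately. Let $\sigma_l$ be independent random signs. By symmetrisation,
\[
a\E Z\le2\E\sup_F\Big|\sum_l\sigma_lF(\omega_l)\Big|.
\]
Generate i.i.d.\ variables $\omega'_1,\dots,\omega'_N$ with law $P=N^{-1}\sum_lP_l$ by first drawing $N$ uniform labels. Each label is drawn at least once with probability at least $1-\e^{-1}$. Apply Jensen's inequality twice, first to discard the repeated occurrences of each label and then to average over the labels. This gives
\[
(1-\e^{-1})\,\E\sup_F\Big|\sum_l\sigma_lF(\omega_l)\Big|\le\E\sup_F\Big|\sum_l\sigma_lF(\omega'_l)\Big| .
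\]
The functions $(\sigma,\omega)\mapsto\sigma F(\omega)$ are centred. A covering set with a member $F_0$ and oscillation $\Gamma$ gives the bracket $[\sigma F_0-\Gamma,\sigma F_0+\Gamma]$. Since $P=(a^2/N)Q$, its width is less than $3\varepsilon\Lambda a/\sqrt N$. Theorem \ref{thm:oss} with $\delta=3\eta\Lambda a/\sqrt N$ yields
\[
\E Z\le C\Lambda\int_0^\eta\Upsilon(\varepsilon)\,\dd\varepsilon+Ca\,Q\big[T;T>\eta\Lambda a/\Upsilon(\eta)\big],
\]
which implies (i).

Taking $\eta=1$ gives $\E Z\le C\Lambda\int_0^1\Upsilon$. The Hoffmann-J{\o}rgensen inequality \cite[Theorem 6.20]{LT} bounds the $L^4$ norm of a sum of independent centred vectors by a constant times the sum of its $L^1$ norm and the $L^4$ norm of the largest summand. Here the summands have norm at most $2$, so (ii) follows.
\end{proof}

\section{Proof of Proposition \ref{prop:check}}\label{app:check}

(i) Let $\Phi=\Phi_L+\Phi_C$, with range $A$. Choose $\dim A$ points of $E$ at which evaluation is injective on $A$. Let $\mathcal I:B_h\to A$ be interpolation at these points. Since $\theta<\min_i\re\lambda_i$,
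\[
\psi_{-t}\mathcal I\psi_t=\Phi+\psi_{-t}\mathcal I\psi_t\Phi_S\longrightarrow\Phi
\]
in operator norm. The coordinates of the left side are integrals against complex measures, and they converge in $h$-weighted total variation. So the coordinates of $\Phi$ are also given by measures. Let $\pi_0$ be the sum of their variations, so that $\pi_0[h]<\infty$ and $\|\Phi g\|\le C\pi_0[|g|]$.

For $c>\lambda_1$, put $\pi=\int_0^\infty\e^{-ct}\pi_0\psi_t\,\dd t$. Then $\pi[h]<\infty$ and $\pi\psi_t\le\e^{ct}\pi$. For $t\le1$ we have
\[
\|\Phi_ig\|\le C\|\Phi\psi_tg\|\le C\pi_0[\psi_t|g|].
\]
Integrating over $t\in[0,1]$ gives $\|\Phi_ig\|\le C\pi[|g|]$.

(ii) This follows from \eqref{eq:m2}, since $\psi_uh\le Ch$ and $\pi\psi_u\le C\pi$ for $u\le1$.

(iii) We have $cX_s[h]\le\E[X_1[h]\mid\cF_s]$ for $s\le1$. Apply Doob's $L^2$ and weak $L^1$ inequalities to the right side.

(iv) Start from one particle at $y$. Let $\Sigma_t$ be $1$ plus the sum of $N+1$ over the branching events up to time $t$. Then $X_s[1]\le\Sigma_t$ for $s\le t$. For $\Sigma,k,b\ge1$ we have $(\Sigma+k)^b-\Sigma^b\le C\Sigma^{b-1}k^b$. So if $\gamma\,\cE_\cdot[(N+1)^b]$ is bounded, the compensator of $\Sigma_t^b$ has density at most $C\Sigma_t^b$. Stop when $\Sigma$ exceeds a large level, apply Gronwall's inequality, and let the level tend to infinity. This gives $\E_{\delta_y}[\Sigma_t^b]\le\e^{Ct}$, which proves the last assertion.

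Couple $\xi$ with the initial particle. Then $X_s=\delta_{\xi_s}$ as long as $\Sigma_s=1$, and so
\[
\sup_{s\le\delta}|X_s[f]-f(\xi_s)|\le3\|f\|(\Sigma_\delta-1).
\]
The case $b=1$ now gives \eqref{eq:couple}. It also gives $\E_{\delta_y}[\Theta]\le C$, and hence the tail bound in (M*).

Finally, put $v=\gamma\,\cE_\cdot[(N+1)^2]$. The compensator of $\Sigma_t^2$ has density at most $C\Sigma_t^2+X_t[v]$. The same stopping argument gives
\[
\E_{\delta_y}[\Sigma_1^2]\le C\Big(1+\int_0^1\psi_sv(y)\,\dd s\Big).
\]
The right side is $\pi$-integrable when $\pi[v]<\infty$, which proves (M*).\qed

\begin{thebibliography}{99}

\bibitem{AM} R. Adamczak and P. Mi{\l}o\'s. CLT for Ornstein--Uhlenbeck branching particle system. \emph{Electron. J. Probab.} 20, 2015.

\bibitem{Asm} S. Asmussen. Almost sure behavior of linear functionals of supercritical branching processes. \emph{Trans. Amer. Math. Soc.} 231:233--248, 1977.

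\bibitem{AH} S. Asmussen and H. Hering. \emph{Branching Processes}. Birkh\"auser, 1983.

\bibitem{AK} S. Asmussen and N. Keiding. Martingale central limit theorems and asymptotic estimation theory for multitype branching processes. \emph{Adv. Appl. Probab.} 10, 1978.

\bibitem{Ath} K. B. Athreya. Limit theorems for multitype continuous time Markov branching processes I, II. \emph{Z. Wahrsch. Verw. Gebiete} 12 and 13, 1969.

\bibitem{CZ} B. Cloez and N. Zalduendo. Central limit theorems for branching processes under mild assumptions on the mean semigroup. arXiv:2501.18430.

\bibitem{DH} C. B. C. Dean and E. Horton. Functional central limit theorems for non-local branching Markov processes. arXiv:2502.19382.

\bibitem{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{HL} E. H\"ausler and H. Luschgy. \emph{Stable Convergence and Stable Limit Theorems}. Springer, 2015.

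\bibitem{HY} H. Hou and T. Yang. Law of the iterated logarithm for supercritical non-local spatial branching processes. arXiv:2508.12772.

\bibitem{IKM} A. Iksanov, K. Kolesko and M. Meiners. Asymptotic fluctuations in supercritical Crump--Mode--Jagers processes. arXiv:2109.00867.

\bibitem{Jan} S. Janson. Functional limit theorems for multitype branching processes and generalized P\'olya urns. \emph{Stochastic Process. Appl.} 110:177--245, 2004.

\bibitem{KS} H. Kesten and B. P. Stigum. Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.} 37, 1966.

\bibitem{KKM} K. Kolesko, A. Ko{\l}odziejska and M. Meiners. Asymptotic fluctuations in supercritical multi-type Crump--Mode--Jagers processes. arXiv:2607.22414.

\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{Oss} M. Ossiander. A central limit theorem under metric entropy with $L_2$ bracketing. \emph{Ann. Probab.} 15, 1987.

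\bibitem{RSZ1} Y.-X. Ren, R. Song and R. Zhang. Central limit theorems for supercritical branching nonsymmetric Markov processes. \emph{Ann. Probab.} 45, 2017.

\bibitem{RSZ2} Y.-X. Ren, R. Song and R. Zhang. Functional central limit theorems for supercritical superprocesses. \emph{Acta Appl. Math.} 147, 2017.

\bibitem{Rud} W. Rudin. Some theorems on Fourier coefficients. \emph{Proc. Amer. Math. Soc.} 10, 1959.

\bibitem{vdV} A. W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.

\bibitem{Y1} T. Yang. Fluctuations of the linear functionals for supercritical non-local branching superprocesses. arXiv:2503.17929.

\bibitem{Y2} T. Yang. Functional limit theorems for weighted occupation times of supercritical superprocesses. arXiv:2610.12503.

\end{thebibliography}

\end{document}
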